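# Which old code can get a new face

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anyone who has driven an old interactive program from a script has seen the script hang, or answer a question that was never asked. The usual cures are an echoed "done" marker, a hand-written list of prompts, or a timeout. This paper asks when a correct wrapper exists and whether it can be generated from a finite model of the program. For deterministic programs with an unknown starting mode, we give an exact criterion and show that the problem is PSPACE-complete. If the output of one of two modes can vary, the problem is undecidable. Bounding the unread input makes it 2EXPTIME-complete. Finally, for programs that flush their output and skip blanks, flow control on the input pipe locates the end of every reply without a marker, prompt or timeout.

## I. Introduction

A well-behaved program would announce the end of each reply, and its wrapper would simply take turns with it. Old code seldom does this. The wrapper sees a stream of characters and cannot tell whether a pause means that the program is computing or waiting.

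Peterson and Proffen [1] describe two remedies. For KUPLOT they follow their commands with `echo done`. For BLIND, which has no generic marker, they code the expected output and the answer to each step by hand. Expect [2] is the standard tool of the second kind and adds timeouts. A recent system inspects the program's system calls and confirms a wait after one second of inactivity [3]. These methods do not say when a correct wrapper exists or how to find one.

The closest theory is that of asynchronous testing. Hierons [4] showed that forcing a finite model into a given state through FIFO channels can be solved in polynomial time for observable models, and is EXPTIME-hard in general. He proved undecidability for systems with several ports [5]. We know of no earlier answer on decidability for a single pair of channels, which is the case of a wrapper.

This paper will settle that case, and then show how to avoid it.

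| Program | Wrapper | Existence of a correct wrapper |
|---|---|---|
| Deterministic, mode unknown | Sees output only | PSPACE-complete |
| One deterministic and one observable mode | Sees output only | Undecidable |
| Any finite model | Sees output only, unread input bounded by a binary number | 2EXPTIME-complete |
| Any finite model, flushes and skips blanks | Also sees flow control | EXPTIME-complete |

## II. Simple Wrapping

The simplest programs are deterministic, although they may depend on something the wrapper cannot see, such as a configuration file. This section sets up the model and solves that case.

### A. Hello Pipe

We begin with a program that starts in one of two modes.

```
mode 1: print "Hello";  read x; succeed only if x = "y"
mode 2: print "Hello!"; read x; succeed only if x = "n"
```

After seeing `Hello`, the wrapper must send `y`, or mode 1 waits forever. But mode 2 may merely be slow to print its last character, and it will then read the wrong answer. If mode 1 printed `Hello?`, there would be no difficulty.

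In general, a *program* has an input alphabet Σ, an output alphabet Γ, finitely many states, and a nonempty set S of start states, called *modes*. There are three kinds of state:

- A *read state* has at least one transition for each letter of Σ.
- A *write state* has at least one transition, each labelled by a letter of Γ.
- The states *ok* and *err* have no transitions.

The size n counts states, transitions and letters. A mode is *observable* if no state reachable from it has two transitions with the same label. It is *deterministic* if, in addition, each reachable write state has just one transition. Observable modes describe programs whose printed results depend on data left out of the model.

Write u ≤ v when u is a prefix of v. Two words are *incomparable* if neither is a prefix of the other. Following Kahn [6], a *wrapper* is a map f: Γ\* → Σ\* such that u ≤ v implies f(u) ≤ f(v). Here f(u) is everything sent once u has been received.

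A run from S is *compatible* with f if each finite initial part ρ satisfies in(ρ) ≤ f(out(ρ)). It *hangs* if it ends in a read state with in(ρ) = f(out(ρ)). The wrapper *succeeds* if no compatible run hangs, ends in err, or is infinite.

The *backlog* of f is the supremum of |f(out(ρ))| − |in(ρ)| over finite compatible runs that do not end in ok. A successful wrapper has finitely many compatible runs by König's lemma, so its backlog is finite.

### B. Hello Timeout

A practical wrapper might also use a clock. A *timed wrapper* is a deterministic process that sees when each output letter arrives and sends finitely many letters in any finite time. It succeeds if the program reaches ok whatever choices it makes and whatever finite time each step takes.

**Lemma 1.** *A successful timed wrapper exists if and only if a successful wrapper exists.*

*Proof.* Given a successful f, send f(u) as soon as u has arrived. The resulting run is compatible, and an endless wait would be a hang.

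Conversely, let W be a successful timed wrapper. By induction on u we choose a time τ(u) at which the letter after u is to be printed. We let f(u) be what W sends before τ(u) on this schedule.

Feed W the letters of u at the times already chosen, followed by silence, and let g be the finite or infinite word it sends. Consider the runs allowed by the earlier values of f that have just printed the last letter of u (the empty runs if u is empty). There are finitely many, and by induction each occurs in an execution with these printing times.

Continue these runs by reading from g. No continuation can reach err, wait after exhausting g, or read forever, since W would fail in that execution. By König's lemma, a finite prefix of g brings all continuations to a write state or to ok. Choose τ(u) at least one time unit after both the sending of this prefix and the previous printing time. Schedule the reads just before τ(u).

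No run compatible with f hangs or errs. Every compatible run occurs in an execution against W, so none is infinite. ∎

### C. Hello Hidden Mode

Now let all k modes be deterministic. When each input produces exactly one output, identifying the mode is a classical problem [7]. Here replies have different lengths and their boundaries are invisible, so modes that agree on the output may have consumed very different amounts of input.

First replace by err every write state from which the program can only print forever. For a word z that mode s can read in full, let out(s,z) be everything printed before the next read or stop. A word x *finishes* s if s reads exactly x and stops in ok.

**Lemma 2.** *A successful wrapper exists if and only if there are words x_s finishing each s ∈ S with the following property:*

(∗) *If x_s and x_t are incomparable and z is their longest common prefix, then out(s,z) and out(t,z) are incomparable.*

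*Proof.* Let f succeed, and let x_s be the word read from mode s. Suppose za ≤ x_s and za′ ≤ x_t for letters a ≠ a′. Then za ≤ f(out(s,z)) and za′ ≤ f(out(t,z)). If the two outputs were comparable, both za and za′ would be prefixes of the value of f on the longer one. This is impossible.

Conversely, assume (∗), and put

X(u) = {ε} ∪ { za : a ∈ Σ and, for some s, za ≤ x_s and out(s,z) ≤ u }.

Suppose two members of X(u), arising from s and t, were incomparable. Their longest common prefix y would also be that of x_s and x_t. Both out(s,y) and out(t,y) would be prefixes of u, contrary to (∗).

Thus X(u) is a finite chain that grows with u. Let f(u) be its longest member. Whenever mode s has read a proper prefix z of x_s and asks for more, it has printed out(s,z). The next letter of x_s has therefore been sent, and s reaches ok. ∎

Although the output streams can drift far apart, (∗) only asks for one position at which they differ. Such a position can be guessed and checked with a counter. This device is due to Gurari and Ibarra [8], and a general logic for it is given in [9]. We use a direct argument to obtain an explicit length bound.

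We need the Steinitz lemma [10]: vectors in ℝ^d of norm at most Δ that sum to zero can be ordered so that every partial sum has norm at most dΔ.

**Lemma 3.** *Let a directed multigraph have at most N vertices and edge weights in {−n,…,n}^d. If two vertices are joined by a walk of weight zero, they are joined by one of length at most N² + N(2dnN² + 1)^d.*

*Proof.* Take a shortest such walk and cut it at the first visit to each vertex. Remove simple cycles from each piece until no vertex repeats within it. What remains is a skeleton of length less than N² that visits every vertex of the original walk. Any subfamily of the r removed cycles can be spliced back into it.

The skeleton and the cycles give r + 1 vectors with sum zero and maximum norm at most Δ = nN². Order them by the Steinitz lemma. If r + 1 > (2dΔ + 1)^d, two of the partial sums with 0,…,r terms coincide. The vectors then split into two nonempty families of sum zero. One contains only cycles, and omitting it gives a shorter walk of weight zero. Hence r < (2dΔ + 1)^d. ∎

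**Theorem 1.** *For deterministic programs, the existence of a successful wrapper is PSPACE-complete. If one exists, the words in Lemma 2 can be taken of length n^{O(k⁴)}. For fixed k, the wrapper can be constructed in polynomial time.*

*Proof.* Guess the set E of pairs {s,t} for which x_s and x_t will be incomparable. Run one copy of the program from each mode, in rounds. In round 0 each copy prints its opening output. In each later round, every copy not yet in ok reads one chosen letter and prints its reply. No copy may enter err.

For each {s,t} ∈ E, copy s marks one letter of its output for t, and copy t marks one for s. The two copies may read different letters in a round only if {s,t} ∈ E and both marks were placed in earlier rounds, on different letters.

Form a graph whose edges are rounds. A vertex records the k states and, for each mark, either its letter or that it is still unplaced. Including a source vertex, there are at most N = (n + 1)^{k²} vertices.

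Give the edges one weight coordinate for each pair in E. It counts the letters printed by s up to and including its mark, minus the corresponding letters printed by t. Each round contributes at most n in absolute value.

Consider a walk from the source to a vertex at which all copies are in ok and all marks are placed. It has weight zero exactly when paired marks occupy equal output positions. Such a walk gives words satisfying (∗). Conversely, words satisfying (∗) give such a walk, by marking a position where out(s,z) and out(t,z) differ.

Lemma 3, with d ≤ k²/2, bounds its length by n^{O(k⁴)}. Guessing the walk while storing the vertex and counters takes O(k⁶ log n) bits. Savitch's theorem gives membership in PSPACE. For fixed k, breadth-first search finds the walk in polynomial time.

For hardness, it is PSPACE-hard to decide whether a list of deterministic finite automata accept a common word [11]. Make each automaton a mode that prints nothing. Add an input letter that leads to ok from accepting states and to err from the others. A successful wrapper exists exactly when there is a common word. ∎

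The theorem also gives decidability when no state with a nondeterministic choice lies on a cycle. A run visits each such state at most once, so all choices can be made in advance. This produces a deterministic program with exponentially many modes, and hence an algorithm using exponential space.

## III. Interactive Wrapping

Programs such as BLIND print results that depend on data, and they may do so repeatedly. This section shows that wrappers for such programs cannot always be generated when only the output is observed. It then shows what can be gained by also observing the input pipe.

### A. ECHO and QUIZ

It is well known that a queue can hold a Turing machine tape [12]. The difficulty here is that the wrapper is arbitrary and must be *forced* to carry out the simulation. We do this with two modes that read the same input at different speeds. A related synthesis problem, sequential uniformisation of rational relations, is also undecidable (Carayol and Löding; see [13]). There it suffices to match some accepting run, while a wrapper must survive all compatible runs.

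Let M be a one-tape alternating Turing machine with input w. A configuration on ℓ cells is a word of length ℓ over an alphabet Λ, with the state recorded in the scanned cell. A non-accepting configuration is existential or universal and has successors numbered 0 and 1. A successor is missing if the move rejects or leaves the ℓ cells. We assume that the initial configuration is existential and non-accepting.

The machine *accepts within ℓ cells* if the existential player can force an accepting configuration, with missing successors counted as losses.

Say that c′ *follows c under γ* if c is existential and c′ is either successor, or c is universal and c′ is successor γ. A deterministic finite automaton D of size polynomial in M can check this by reading c and c′ side by side. It can also check whether c′ is accepting.

The program P(M,w) has input alphabet Λ ∪ {#, END, ESC} and output alphabet Λ ∪ {0,1}. Its first mode is ECHO.

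```
loop
  read y
  if y = END: stop ok
  if y = ESC: stop err
  if y = #:   print 0 or 1      (free choice)
  else:       print y
```

If M has no universal states, ECHO always prints 0 for #, and is then deterministic. The second mode is QUIZ.

```
read the initial configuration for w, padded with any
  number of empty cells, then #; otherwise stop err
coin := 0
loop
  print any output letter x     (free choice)
  read y
  if y = ESC: stop ok
  if x is a tape letter:
     if y is not a tape letter: stop err
     feed (x,y) to D
  else:
     if D does not confirm "follows under coin": stop err
     if y = END and the new configuration accepts: stop ok
     if y is not #: stop err
     coin := x; restart D
```

Both modes are observable, and the program has size polynomial in M and w. QUIZ can be dismissed with ESC, but ESC is fatal to ECHO. As long as QUIZ imitates ECHO, the wrapper must keep answering.

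**Theorem 2.** *P(M,w) has a successful wrapper of backlog at most m if and only if M accepts w within ℓ cells for some ℓ ≤ m − 1.*

*Proof.* Suppose M accepts within ℓ cells, and put L = ℓ + 1. The wrapper aims to send

Y = c₀ # c₁ # … # c_r END,

a play of a winning strategy in which c_{i+1} follows c_i under γ_i. Here γ₀ = 0, and γ_i is output letter number iL for i ≥ 1.

It starts by sending c₀#. When output letter j arrives, it checks whether ECHO could have printed that letter for Y_j. If so, it sends Y_{j+L}. Otherwise it sends ESC. After END or ESC it sends nothing more. This is well defined, because c_{i+1} is first needed after output letter iL + 1, when γ_i is known.

In mode ECHO every check passes, the input never runs out, and END is eventually read. In mode QUIZ the wrapper gives correct answers until it sends END or ESC, and either leads to ok. After j output letters at most j + L letters have been sent, and either mode has read at least j. The backlog is therefore at most L.

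Conversely, let f succeed. QUIZ reads its first configuration before printing anything, so f(ε) begins with c₀# for an initial configuration of some length ℓ. The backlog is at least L = ℓ + 1.

Fix any sequence γ₁, γ₂, … of choices available to ECHO. Its compatible run reaches ok. It therefore reads a word Y = Y₁…Y_p with Y_p = END and no earlier END or ESC, and prints a word U = U₁…U_{p−1}. Since Y begins with c₀#, we have p > L.

Now let QUIZ print U₁, U₂, …. For 1 ≤ j ≤ p − L, after printing U_j it reads letter j + L of f(U₁…U_j). This letter exists because QUIZ does not hang. It equals Y_{j+L}, because both Y and f(U₁…U_j) are prefixes of f(U).

Thus QUIZ never reads ESC. Since it does not reach err, it passes every check and stops on END. By induction on the configurations, Y = c₀#…#c_r END, where each c_i has length ℓ, c_{i+1} follows c_i under γ_i (with γ₀ = 0), and c_r is accepting.

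Moreover, c_{i+1} is contained in f(U₁…U_{(i+1)L−1}), which depends only on γ₁,…,γ_i. The existential player can therefore run this simulation during play. At a universal step she sets γ_i to her opponent's choice. At an existential step she sets γ_i = 0 and plays c_{i+1}. This strategy wins within ℓ cells. ∎

For a matching upper bound we add the unread input to Reif's subset construction [14].

**Lemma 4.** *Whether a program has a successful wrapper of backlog at most m can be decided in time 2^{O(n(m+1))}.*

*Proof.* Consider a game whose position is a set K of pairs (q,v), where q is a possible state and v is its unread input. Initially K = S × {ε}. Pairs in ok are always discarded. The wrapper wins when no pair remains, and loses if a pair is in err or the play is infinite.

In each round the wrapper chooses a word e with |ve| ≤ m for every pair. Each pair (q,ve) is advanced by reading, in all possible ways, until it reaches a write state or stops. The wrapper loses if any pair runs out of input in a read state. The opponent then chooses a letter that some remaining pair can print. The next position consists of all results of printing that letter.

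By induction, the position after output u describes exactly the compatible runs that have just printed u and are not in ok. Infinite plays correspond to infinite compatible runs, by König's lemma and the finiteness of each f(u). So winning strategies correspond to successful wrappers of backlog at most m.

All the words v in a position are suffixes of one word of length at most m. There are therefore 2^{O(n(m+1))} positions and moves, and a reachability game is solved in time polynomial in its size. ∎

**Corollary.**

(a) *The existence of a successful wrapper is undecidable, and is complete for the recursively enumerable sets. This holds with one deterministic and one observable mode. No computable function of n bounds the backlog that may be needed.*

(b) *With a backlog bound as part of the input, the problem is 2EXPTIME-complete if the bound is binary and EXPTIME-complete if it is unary. Two observable modes suffice for hardness.*

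*Proof.* For (a), apply Theorem 2 to deterministic machines to reduce the halting problem. Trying m = 0, 1, 2, … in Lemma 4 gives a semi-decision procedure, which a computable bound would turn into a decision procedure.

For (b), Lemma 4 gives the upper bounds. Theorem 2 gives the lower bounds, because alternating exponential space equals 2EXPTIME and alternating polynomial space equals EXPTIME [15]. ∎

By Lemma 1, timeouts do not affect (a). Nor does the convention in testing that a system has one start state and accepts input in every state. To meet it, add a start state that moves to either mode on any input, and let ok and err ignore input. Also give each write state a transition to ok on every input letter.

An execution using one of these last transitions reaches ok. The others are executions of the original program, with input waiting in the channel. Hence forcing a state through one pair of FIFO channels, without observing quiescence, is undecidable.

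### B. BLIND and a Blank

So far the wrapper has learned nothing by sending. A real pipe reveals a little more, since it has finite capacity and its unread bytes can often be counted, for example with `FIONREAD`. These are standard facilities. We show that they can replace `echo done` altogether.

The program may now have infinitely many states. Its input consists of *commands*, such as lines. The *reply* to a command is everything printed until the program asks for the next command or exits. The opening output is the reply to an empty command. We use local pipes and make three assumptions.

1. The program is a single thread that calls `read` only when it needs a byte and its input buffer is empty. The call waits until the pipe is nonempty, then atomically removes between 1 and B bytes.
2. Each reply is flushed before the program asks for the next command or exits.
3. Some byte, the *blank*, is skipped silently and without effect between commands.

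The methods of [1] also need flushed output. The third assumption fits free-format input, but not input in which columns matter.

After sending a command, the wrapper calls one of the following routines. The first counts unread bytes. The second needs only B and an upper bound C on the capacity of the input pipe.

```
sync_short:
  wait until the input pipe is empty
  write one blank
  wait until the input pipe is empty
  read until the output pipe is empty

sync_long:
  write C + B blanks
  read until the output pipe is empty
```

All writes and waits, including those for the command itself, are nonblocking loops that also collect output. If the program exits, the wrapper collects the remaining output and returns.

**Theorem 3.** *Under assumptions 1–3, if the program completes its reply, either routine returns with exactly that reply. This holds whatever the reply contains and however long each step takes.*

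*Proof.* The case of an exit is immediate. Otherwise, let R be the moment when the program first asks for a byte beyond the command. At R the whole reply has been written, by assumption 2. Nothing more is printed until the next command, by assumption 3. It suffices to show that the last line of the routine is reached, and only after R.

In `sync_short`, the first wait ends after every byte of the command has left the pipe. The call that later removes the blank therefore removes no byte of the command. By assumption 1, it was made because the program needed a byte beyond the command. So the second wait ends after R.

In `sync_long`, every call made before R is for a byte at or before the end of the command. These calls remove at most B − 1 of the new blanks, and the pipe holds at most C more. Blank number C + B cannot be written before R.

Since output is collected throughout, the program is never permanently blocked on a write. It consumes any leftover blanks and the command, reaches R, and then consumes every blank offered. All waits and writes therefore finish. ∎

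Unlike the marker of [1], these routines need no echo command and cannot be fooled by output that resembles a marker. Unlike [3], they need no process inspection or waiting period, although [3] covers programs outside our assumptions.

Return now to a finite program P whose input letters are commands. Let P′ be P modified to print a new letter DONE before every read.

**Theorem 4.** *Under assumptions 1–3, a wrapper using either routine can force P to ok exactly when P′ has a successful wrapper. An observer shown every read and write of P, with its time, can do no better. Deciding whether P′ has a successful wrapper is EXPTIME-complete.*

*Proof.* Given a successful f for P′, call the routine, append DONE to the reply, and send the next command prescribed by f. By Theorem 3 this reproduces a compatible run of P′, so it reaches ok.

Conversely, the output of P′ reveals the order of all reads and writes. A wrapper for P′ can therefore simulate any such observer on a schedule in which each enabled step takes one time unit. At each DONE it runs the simulation until the next command is available, and forwards that command. If the observer always succeeds, so does this wrapper. A wrapper using the routines is a special case of such an observer.

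For the upper bound, truncate f(u) to at most j letters, where j is the number of DONE letters in u. This preserves monotonicity, compatible runs and hangs. A run with output u has read at least j − 1 letters, so the backlog is at most 1 and Lemma 4 applies.

For the lower bound, reachability games with imperfect information are EXPTIME-hard [14,16]. Such a game is a program that alternately reads an action and prints an observation, and DONE adds no information to it. ∎

The blank alone does not cause this improvement. Add it as a self-loop at every read state of P(M,w). Erasing blanks from a successful wrapper then gives a successful wrapper for the original program, so the problem stays undecidable when only output is observed. Decidability comes from seeing that the blank has been consumed.

## IV. Summary

This paper determined when wrappers can be generated from finite models. Deterministic programs admit an exact criterion and a PSPACE algorithm even when their mode is hidden. With varying output, two modes make the problem undecidable, and the input that a wrapper must send ahead can match the space used by an alternating Turing machine. For programs that flush and skip blanks, flow control recovers every reply exactly and makes wrapper generation decidable again. The listings are pseudocode and have not been run, and the three assumptions of Section III B must be checked for any particular program.
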